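\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Epidemics on spatial random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stochastic SIR epidemic, with an arbitrary infectious period distribution, on a random intersection graph whose individuals and cliques are located in $\mathbb{R}^d$, $d\ge2$. Membership of cliques is governed by random weights, which need only have finite means, and by an arbitrary nonincreasing integrable function of distance. The graph is not tree-like, even at the level of cliques. We prove that infinite outbreaks and infinite susceptibility sets appear at the same critical population density. At every other density, the proportion of a large population infected by one initial case has a limit law with at most two atoms: a large outbreak occurs with the forward percolation probability, and its relative size is the backward percolation probability. Both probabilities are continuous above the critical density, which is the limit of the critical densities of the finite-range truncations. As the range grows they converge to the branching process values found by Ball, Sirl and Trapman for the nonspatial model.
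\end{abstract}

\noindent\emph{MSC 2020.} Primary 60K35, 92D30; secondary 05C80, 60G55.\\
\emph{Keywords.} Epidemic process, random intersection graphs, long-range percolation, susceptibility set, sprinkling.

\section{Introduction}

Since Kermack and McKendrick \cite{KM}, the central result about an SIR (Susceptible $\to$ Infectious $\to$ Recovered) model has been its threshold theorem. Outbreaks are small below a critical population density. Above it a large outbreak is possible, and its size is predictable. Random intersection graphs, in which individuals meet in overlapping cliques, allow such theorems to be proved for clustered populations. Britton et al.\ \cite{BDLL} treated Reed--Frost epidemics on these graphs. Ball, Sirl and Trapman \cite{BST} allowed mixed Poisson clique sizes and a general infectious period. They obtained the probability of a large outbreak from a forward branching process and its size from a backward one. Their analysis needs the cliques to be joined like a tree. They pointed out that spatial location would make the model more realistic, but set it aside as intractable for their purposes.

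Here we prove the threshold theorem for the spatial model, in every dimension $d\ge2$ and under the assumptions on weights and infectious periods made in \cite{BST}. The spatial kernel may have bounded support or an arbitrarily heavy integrable tail. We show that (i) outbreaks and susceptibility sets have the same critical density, (ii) the final size obeys a law of large numbers at every other density, (iii) every supercritical epidemic remains supercritical when sufficiently long connections are removed, and (iv) the formulae of \cite{BST} are recovered as the range tends to infinity. We do not determine what happens at the critical density itself.

Earlier rigorous work on spatial epidemics with random infectious periods mostly concerns lattices. Kuulasmaa \cite{Kuu} related them to dependent directed percolation. The supercritical phase was described by Cox and Durrett \cite{CD} and Zhang \cite{Zha} for bounded range in the plane, and by Andjel, Chabot and Saada \cite{ACS} for nearest neighbours when $d\ge3$. Deijfen and Michielan \cite{DM} studied degrees and the existence of a percolation transition for the unweighted version of our graph. For undirected graphs with independent edges, laws of large numbers for the giant component include those of Penrose \cite{Pen22} (planar, bounded range) and Moreno Alonso and Komj\'athy \cite{MK} (kernels bounded below by a suitable power). The closest result to ours is that of M\"onch \cite{Mon}, who proved the analogue of (iii) for undirected long-range percolation with any summable kernel of connected support, using the method of Diskin et al.\ \cite{DERST}. That method joins two sets by growing paths to both from a point between them, so it needs paths to be reversible. Transmission paths are not. Our edges are also dependent, through the weights, the cliques and the infectious periods.

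Several ingredients of our proof come from percolation theory. Seeds and sprinkling are used as by Grimmett and Marstrand \cite{GM}. Our gluing inequality, Lemma~\ref{lem:glue}, is a directed relative, with sprinkling, of the inequality proposed by Kozma and Nitzan \cite{KN}. Its proof compares two orders of conditioning, an idea of Hutchcroft \cite{Hut} developed in \cite{DERST,Mon}. The random flags in Lemma~\ref{lem:contour} are a ghost field in the sense of \cite{AB}, and (iv) is a spread-out limit of the kind studied by Penrose \cite{Pen93}. To handle arbitrary tails we give a multiscale argument that never reverses a path.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:results} explains and states the results. Section~\ref{sec:explore} describes the exploration of an outbreak and proves the gluing inequality. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:ext} lists what remains open. The multiscale argument is in the Appendix.

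\section{Spatial random intersection graphs and epidemics thereon}\label{sec:model}

\subsection{Notation}
The dimension $d\ge2$ is fixed. We write $\BB(x,r)$ for a closed Euclidean ball, $\BB_r=\BB(0,r)$ and $Q_n=[-n^{1/d}/2,n^{1/d}/2]^d$. The indicator of an event is $\ind(\cdot)$, and $\Rightarrow$ is convergence in distribution. The letters $c\le1$ and $C\ge1$ denote positive constants that may change from line to line. A vertex is said to lie in a region if its location does.

\subsection{Spatial random intersection graphs}
Fix $\alpha>0$, nonnegative random variables $A$ and $B$ with means in $(0,\infty)$, and a nonincreasing \emph{kernel} $J:[0,\infty)\to[0,\infty)$ with
\[
0<\int_{\mathbb{R}^d}J(|x|)\,\mathrm{d}x<\infty .
\]
At \emph{density} $t>0$, individuals and cliques are located at the points of independent Poisson processes on $\mathbb{R}^d$ of intensities $t$ and $\alpha t$. Both are called \emph{vertices}. Individuals have independent weights distributed as $A$, and cliques have independent weights distributed as $B$. Given these, an individual $u$ at $x_u$ is a member of a clique $\gamma$ at $x_\gamma$ with probability
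\[
g(u,\gamma)=g(\gamma,u)=1-\exp\{-A_uB_\gamma J(|x_u-x_\gamma|)\},
\]
independently for different pairs. We then call $u$ and $\gamma$ \emph{adjacent}. Put $g=0$ for two vertices of the same kind. Since the weights have finite means, every vertex is adjacent to finitely many others almost surely. The intersection graph joins individuals who share a clique.

\begin{remark}\label{rem:weights}
Suppose that $\int J(|x|)\,\mathrm{d}x=1$, and regard $g$ as the probability that a Poisson number of edges is nonzero. Counted with multiplicity, the degrees of individuals and cliques are then mixed Poisson, with mixing variables
\begin{equation}\label{eq:AB}
A'=t\alpha\EE[B]\,A,\qquad B'=t\EE[A]\,B .
\end{equation}
These satisfy $\EE[A']=\alpha\EE[B']$. So the degrees are those of the model of \cite{BST} with weights $A'$ and $B'$.
\end{remark}

\subsection{SIR epidemics}
Each individual $u$ has an independent infectious period $\cI_u$, distributed as a random variable $\cI$ with values in $(0,\infty]$. Weights and infectious periods are called \emph{marks}. While infectious, $u$ contacts each other member of each of its cliques at rate one. Formally, $u$ \emph{contacts} $w$ in $\gamma$ if both are members of $\gamma$ and $E_{u\gamma w}<\cI_u$, where the $E_{u\gamma w}$ are independent standard exponential variables.

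Write $u\to v$ if $u=v$ or a sequence of contacts leads from $u$ to $v$. The set ultimately infected from $u$, and the susceptibility set of $v$, are
\[
\cR(u)=\{v:u\to v\},\qquad \cS(v)=\{u:u\to v\}.
\]
The finite population consists of the vertices in $Q_n$. It has $N_n$ individuals, and $\cR_n(u)$ and $\cS_n(v)$ are defined using its vertices only.

\begin{remark}\label{rem:rates}
Contact rates add when two individuals share several cliques. In the nonspatial model such pairs are asymptotically negligible, so the convention plays no part in \cite{BST}.
\end{remark}

We use the marking theorem and the Mecke formula for Poisson processes \cite{LP}, and the ergodicity of the model under translations. We also use the FKG inequality: events that are increasing under the addition of vertices, memberships and contacts are positively correlated. This follows by applying Harris's inequality given the marked vertices, and then its Poisson version (Theorem~20.4 of \cite{LP}). In particular, if a union of $N$ increasing events has probability at least $1-\eps$, then one of them has probability at least $1-\eps^{1/N}$.

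\section{Main results and heuristics}\label{sec:results}

\subsection{Early stages of an epidemic}
Add an individual $o$ with independent marks at the origin, and put
\[
\rho(t)=\PP(|\cR(o)|=\infty),\qquad \rho^b(t)=\PP(|\cS(o)|=\infty).
\]
These replace the two survival probabilities of \cite{BST}. They need not be equal, and it is not evident that they become positive at the same density.

The hypothesis $\rho(t)>0$ says nothing about how an outbreak travels. It might survive only through ever longer jumps, and then infect a negligible part of each $Q_n$. We first exclude this. Suppose that no single length scale offers the outbreak many jumps. Since it survives, the scales together must offer very many. Each jump lands in fresh territory and may start an independent copy of the outbreak. So the outbreak grows from scale to scale at a rate proportional to the square of its size. Such growth soon makes some single scale offer many jumps, which is a contradiction.

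\subsection{Final outcome of an epidemic}
There is therefore a length $\ell$ such that a large group of infectives is very likely to produce another at distance $\ell$, in any chosen direction. Successive steps are dependent, because the outbreak uses up its surroundings. The gluing inequality shows that, at a slightly higher density, failure at $k$ prescribed places is still exponentially unlikely in $k$. By a contour argument, a large outbreak then comes close to most points of $Q_n$. The same holds for a large susceptibility set. The two are thus close in many places, and at one of these the infection passes between them. So, for most pairs, $u$ infects $v$ exactly when both $\cR(u)$ and $\cS(v)$ are infinite.

\subsection{Limit theorems for SIR epidemics on spatial random intersection graphs}
The first theorem identifies a single threshold.

\begin{theorem}\label{thm:threshold}
There is $t_c\in[0,\infty)$ such that $\rho$ and $\rho^b$ both vanish on $(0,t_c)$, and are both positive and continuous on $(t_c,\infty)$. If $\EE[A^2]$ and $\EE[B^2]$ are finite, then $t_c>0$.
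\end{theorem}

The second describes who can infect whom. Let $V_n^f$ and $V_n^b$ be the sets of individuals $u$ in $Q_n$ with $|\cR(u)|=\infty$ and $|\cS(u)|=\infty$, respectively.

\begin{theorem}\label{thm:pairs}
Let $t\ne t_c$. Then, summing over individuals in $Q_n$,
\[
n^{-2}\sum_{u,v}\bigl|\ind(v\in\cR_n(u))-\ind(u\in V_n^f,\ v\in V_n^b)\bigr|\to0
\quad\mbox{in probability as }n\to\infty.
\]
\end{theorem}

When $\cI=\infty$ and $t>t_c$, this says that the intersection graph in $Q_n$ has a unique giant component, of relative size $\rho(t)$. In general it gives the spatial version of the final size theorem of \cite{BST}.

\begin{theorem}\label{thm:final}
Let $t\neq t_c$, and choose the initial infective $U_n$ uniformly from the individuals in $Q_n$. Let $T_F$ equal $\rho^b(t)$ with probability $\rho(t)$, and $0$ otherwise. Then
\[
|\cR_n(U_n)|/N_n\Rightarrow T_F\qquad\mbox{as }n\to\infty.
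\]
\end{theorem}

\begin{proof}
By the ergodic theorem, $N_n/n\to t$, $|V_n^f|/N_n\to\rho(t)$ and $|V^b_n|/N_n\to\rho^b(t)$ in probability. By Theorem~\ref{thm:pairs} and Markov's inequality, $n^{-1}\{|\cR_n(U_n)|-\ind(U_n\in V_n^f)|V_n^b|\}\to0$ in probability.
\end{proof}

The last two theorems compare the model with simpler ones.

\begin{theorem}\label{thm:trunc}
The critical density for the kernel $J\ind_{[0,r]}$ decreases to $t_c$ as $r\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:spread}
Suppose that $\int J(|x|)\,\mathrm{d}x=1$ and fix $t>0$. Let $\rho_\lambda$ and $\rho^b_\lambda$ be the values of $\rho(t)$ and $\rho^b(t)$ for the kernel $\lambda^{-d}J(\cdot/\lambda)$. As $\lambda\to\infty$, they converge to the survival probabilities of the forward and backward branching processes of \cite{BST}, with weights \eqref{eq:AB} and infectious period $\cI$.
\end{theorem}

\section{Properties of the exploration process}\label{sec:explore}

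\subsection{Regular vertices and layers}
All of our lemmas hold in two directions. In the \emph{forward} direction, $u$ \emph{passes} to $w$ in $\gamma$ if $u$ contacts $w$ there. In the \emph{backward} direction it does so if $w$ contacts $u$, and $\rho$ is to be read as $\rho^b$. Given that both are members, the probability $p(u,w)$ of a pass is $1-\mathrm{e}^{-\cI_u}$ or $1-\mathrm{e}^{-\cI_w}$, respectively.

The \emph{outbreak} $\cR$ from a finite set of individuals, its \emph{source}, consists of the source and all individuals reached from it by successive passes. Unless stated otherwise, the source is added to the population, with independent memberships and contacts. An outbreak \emph{in} a region uses only the vertices there. Outbreaks are increasing in the set of vertices and, under the obvious coupling, in all marks.

After rescaling space we may assume that $J(2\sqrt d)>0$. A \emph{cell} is a set $i+[0,1)^d$ with $i\in\mathbb{Z}^d$. Let $\eta>0$ satisfy $\PP(A\ge\eta)\PP(B\ge\eta)\PP(\cI\ge\eta)>0$, and call a vertex \emph{regular} if its marks are at least $\eta$. For regular $u$ and $w$ we have $p(u,w)\ge\kappa:=1-\mathrm{e}^{-\eta}$. A regular individual and a regular clique in equal or touching cells are adjacent with probability at least $c$. For a set $D$ of individuals, let $\|D\|$ be the number of cells containing a regular element of $D$.

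Let $\mu$ be the intensity measure of the marked vertices at density one, and $\mu^\circ$ its restriction to regular vertices. A \emph{layer} of density $s$ is a Poisson process of vertices with intensity $s\mu^\circ$. Independent layers superpose to a layer. A layer \emph{percolates} if, almost surely, one of its individuals has an infinite outbreak in it.

\subsection{Exploring an outbreak}\label{sec:expl}
List the source as $u_1,u_2,\ldots$ and call its elements discovered. Step $j$ has two stages.
\begin{enumerate}
\item[(i)] Discover all the undiscovered cliques that contain $u_j$.
\item[(ii)] Discover all the undiscovered individuals to which $u_j$ passes. Append them to the list, in the lexicographic order of their locations.
\end{enumerate}
Memberships between discovered vertices are revealed as we go. We stop if the list is exhausted. The final list is $\cR$.

Let $k_j(z)$ be the probability, given the first $j$ steps, that an extra vertex $z$ would have met the condition in (i) or (ii) at one of them. Thus $k_0=0$ and
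\begin{equation}\label{eq:k}
1-k_j(z)=
\begin{cases}
\prod_{i\le j}\{1-g(u_i,z)\},& z\mbox{ a clique},\\[3pt]
\prod_{\gamma}\Bigl\{1-g(z,\gamma)\Bigl[1-\prod_{i\le j:\,u_i\in\gamma}(1-p(u_i,z))\Bigr]\Bigr\},& z\mbox{ an individual},
\end{cases}
\end{equation}
where $\gamma$ runs over the discovered cliques. Each stage tests each undiscovered vertex using only the variables that relate it to discovered vertices. Induction and the marking theorem therefore give the following facts at density $t$.
\begin{itemize}
\item Given the past, the vertices discovered at either stage of step $j$ form a Poisson process of intensity $t(k_j-k_{j-1})\mu$, restricted to the relevant kind.
\item After step $j$, the undiscovered vertices form a Poisson process of intensity $t(1-k_j)\mu$.
\item At each stage, the memberships and contacts that involve only vertices undiscovered before that stage have their unconditional law, given the marks.
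\end{itemize}

\begin{lemma}\label{lem:regular}
\textup{(a)} If $\rho(s_0)>0$ and $s>s_0$, then a layer of density $s$ percolates for all sufficiently small $\eta$.

\textup{(b)} At any density, the outbreak $\cR$ from $o$ satisfies $\|\cR\|=\infty$ almost surely on $\{|\cR|=\infty\}$.
\end{lemma}

\begin{proof}
(a) Vertices of weight zero are isolated. At density $s_0$, the other individuals and cliques have intensities $s_0\PP(A>0)$ and $\alpha s_0\PP(B>0)$. For small $\eta$ these are less than $s\PP(A\ge\eta)\PP(\cI\ge\eta)$ and $\alpha s\PP(B\ge\eta)$, the intensities in the layer. The marks in the layer are stochastically larger. So the layer contains an infinite outbreak with positive probability, and hence almost surely by ergodicity.

(b) By the conditional Borel--Cantelli lemma, a sum of conditionally Poisson variables is infinite almost surely exactly when the sum of their conditional means is. So $\int k_j\,\mathrm{d}\mu\to\infty$ on $\{|\cR|=\infty\}$, the integral being over individuals. By \eqref{eq:k}, $k_j(z)$ increases with both marks of $z$. Hence $\int k_j\,\mathrm{d}\mu^\circ\ge\PP(A\ge\eta)\PP(\cI\ge\eta)\int k_j\,\mathrm{d}\mu$, and $\cR$ has infinitely many regular elements. Each cell holds only finitely many.
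\end{proof}

\subsection{A gluing inequality}
Fix a bounded region $W$, and let $T$ be a deterministic measurable set of locations and marks of regular individuals. For a finite set $D$ of individuals in $W$, let $q_s(D,T)$ be the probability that the outbreak from $D$, in an independent layer of density $s$ in $W$, misses $T$. The next lemma says that an outbreak rarely misses a target that it would easily reach if restarted in a fresh, slightly thinner population.

Put $\Phi(x)=\EE[\exp\{-x(1-\mathrm{e}^{-\cI})\}\mid\cI<\eta]$ if $\PP(\cI<\eta)>0$, and $\Phi(x)=\mathrm{e}^{-\kappa x}$ otherwise. Then $\Phi$ decreases to zero and $\Phi(x)\ge \mathrm{e}^{-\kappa x}\ge\mathrm{e}^{-x}$. Also $\Phi(x)\Phi(y)\le\Phi(x+y)$, since decreasing functions of $\cI$ are positively correlated.

\begin{lemma}\label{lem:glue}
Let $0<s<t$.

\textup{(a)} Let $\cR$ be the outbreak in $W$, at density $t$, from one individual with a given location and random marks. For $0<\eps<1$,
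\[
\PP\bigl(\cR\cap T=\varnothing,\ q_s(\cR,T)\le\eps\bigr)\le\sqrt\eps+\Phi\Bigl(\frac{t-s}{2s}\log\frac1\eps\Bigr).
\]

\textup{(b)} Let $\cR$ be the outbreak from a finite set of regular individuals in a layer of density $t$ in $W$. For every $\eps>0$ the same probability is at most $2\eps^\beta$, where $\beta=\min\{1/2,\kappa(t-s)/(2s)\}$.
\end{lemma}

\begin{proof}
Split the population into independent parts: a layer $\xi$ of density $s$, a layer $\zeta$ of density $\delta=t-s$ and, in case (a), the irregular vertices. Let $\xi_0$ be a set of regular vertices, with given memberships and contacts among them. Call an extra regular vertex $z$ \emph{promising} for $\xi_0$ if either
\begin{itemize}
\item $z$ is an individual whose outbreak in $\xi_0$ meets $T$, or
\item $z$ is a clique with a member in $\xi_0$ whose outbreak in $\xi_0$ meets $T$.
\end{itemize}
The probability $\pi(z,\xi_0)$ of this increases with $\xi_0$. Run the exploration to its end. Let $k$ be the final value of $k_j$, let $\xi'$ be the undiscovered part of $\xi$, and put
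\[
M=\int_W k(z)\,\pi(z,\xi')\,\mu^\circ(\mathrm{d}z).
\]
We bound $M$ by conditioning in two different orders.

\emph{Conditioning on the exploration.} Suppose that $\cR\cap T=\varnothing$. Take a fresh layer of density $s$, with independent memberships and contacts linking it to the discovered vertices. Call a fresh vertex \emph{touched} if it meets the condition in (i) or (ii) at some step. The touched vertices are Poisson with intensity $sk\mu^\circ$. The untouched ones are independent of them and have the conditional law of $\xi'$. So the probability that no touched vertex is promising for the untouched ones is $\EE[\mathrm{e}^{-sM}\mid\mbox{exploration}]$.

Consider a path from $\cR$ to $T$ through the fresh layer, written from its last visit to $\cR$ as an alternating sequence of individuals and cliques. Its first clique is touched. Its last touched vertex is therefore promising for the untouched ones. Hence $\EE[\mathrm{e}^{-sM}\mid\mbox{exploration}]\le q_s(\cR,T)$, and for $\Lambda>0$,
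\begin{equation}\label{eq:first}
\PP\bigl(\cR\cap T=\varnothing,\ q_s(\cR,T)\le\eps,\ M<\Lambda\bigr)\le\eps \mathrm{e}^{s\Lambda}.
\end{equation}

\emph{Conditioning on $\xi$.} Now reveal $\xi$, with its internal memberships and contacts, before running the same exploration. The facts in Section~\ref{sec:expl} still apply to the other vertices, whose relations to the undiscovered part of $\xi$ are unexamined until they are discovered. In the forward direction, the discovery of an individual does not depend on its own infectious period. So if $\cI_{u_j}<\eta$, we reveal only this inequality until step $j$ begins. The value then still has the law of $\cI$ given $\cI<\eta$.

At each stage, consider the newly discovered vertices of $\zeta$ that are promising for the part of $\xi$ undiscovered before that stage. Given the past, their number is Poisson. Denote its mean by $\delta\nu$. Say that a stage of type (ii) \emph{succeeds} if this number is positive. Say that a stage of type (i) succeeds if, in one of these cliques, $u_j$ passes to a member that makes the clique promising. Any success implies that $\cR$ meets $T$.

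Given the past, a stage of type (ii) fails with probability $\mathrm{e}^{-\delta\nu}$. Passes in different cliques are independent given the marks. So a stage of type (i) fails with probability at most $\Phi(\delta\nu)$ if $\cI_{u_j}$ was hidden, and at most $\mathrm{e}^{-\kappa\delta\nu}$ otherwise. In every case the probability is at most $\Phi(\delta\nu)$. Therefore
\[
\ind(\mbox{no success so far})\Big/\prod_{\text{stages so far}}\Phi(\delta\nu)
\]
is a nonnegative supermartingale starting at $1$. The undiscovered part of $\xi$ always contains $\xi'$, so the values $\nu$ sum to at least $M$. The final product is thus at most $\Phi(\delta M)$, and
\begin{equation}\label{eq:second}
\PP(\cR\cap T=\varnothing,\ M\ge\Lambda)\le\Phi(\delta\Lambda).
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} with $\Lambda=(2s)^{-1}\log(1/\eps)$ proves (a). In case (b) nothing is hidden, so $\Phi(x)$ may be replaced by $\mathrm{e}^{-\kappa x}$. The bound in (b) is trivial for $\eps\ge1$.
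\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{A single step}\label{sec:step}
The \emph{active set} $\cC$ of an outbreak in a layer consists of its individuals and the available cliques that contain at least one of them. Its \emph{pressure} on a region $U$ is
\[
H_{\cC}(U)=\int_U\Bigl\{1-\prod_{v\in\cC}(1-g(v,z))\Bigr\}\mu^\circ(\mathrm{d}z).
\]

\begin{lemma}\label{lem:local}
Add an independent layer of density $\delta\le1$, and call its vertices new.

\textup{(a)} Given an active set $\cC$ and a cell $e$, with probability at least $c\delta^2H_\cC(e)$ the outbreak extends to a new individual in $e$, using no new vertices outside $e$.

\textup{(b)} Let $w_0$ be a regular individual in a cell $e_0$, and let each of the cells $e_1,\ldots,e_h$ equal or touch its predecessor. With probability at least $(c\delta/h)^{2h}$ there is a \emph{chain} of distinct new cliques $\gamma_i$ and new individuals $w_i$ in $e_i$, $1\le i\le h$, such that $w_{i-1}$ passes to $w_i$ in $\gamma_i$.
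\end{lemma}

\begin{proof}
(a) Split the layer in half. Since $H_\cC(e)\le1+\alpha$, the first half has a vertex $z$ in $e$ adjacent to $\cC$ with probability at least $c\delta H_\cC(e)$. If $z$ is an individual, it is reached with probability at least $\kappa$. If $z$ is a clique, then with probability at least $c\delta$ the second half has an individual in $e$ that is reached through $z$.

(b) Split the layer into $2h$ equal parts. Each supplies the next required vertex with conditional probability at least $c\delta/h$.
\end{proof}

Given $m$ and $h_0$, call a regular individual at $x$ a \emph{seed} if it starts a chain that stays in the cells meeting $\BB(x,m)$ and visits each of them at least $h_0$ times. This depends only on the new vertices in $\BB(x,m+\sqrt d)$. It has probability at least $(c\delta/h)^{2h}$, for some $h=h(m,h_0)$. Any further regular individual in $\BB(x,m)$ is reached from the chain with probability at least $1-(1-c)^{h_0}$. So, given $\eps>0$ and $\bar s$, we can choose $h_0$ with the following property. With probability at least $1-\eps$, a seed reaches \emph{all} the individuals in $\BB(x,m)$ of an independent layer of density at most $\bar s$. We then say that the seeds have \emph{error} $\eps$.

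Let $r_k=4^k$. Under $\PP_\tau$, consider a layer of density $\tau$ in $\BB_{r_k}$, and the outbreak from all of its individuals in $\BB_m$. Let $\cC_k$ be the active set, and put
\[
Y_k=H_{\cC_k}(\BB_{r_{k+3}}\setminus\BB_{r_k}).
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:scale}
Suppose that a layer of density $s$ percolates. Let $0<\delta\le1$ and $0<\eps\le1/6$. There is $m$ such that, for every $\Lambda$, we have $\PP_{s+\delta}(Y_k\ge\Lambda)\ge1-2\eps$ for infinitely many $k$.
\end{lemma}

Call $(K,\ell)$ an \emph{$(s,\eps)$-step} if $K\ge1$, $\ell\ge\sqrt d$ and the following holds. Whenever $|x-y|=\ell$ and $D$ is a finite set of regular individuals in $\BB(x,\ell/100)$ with $\|D\|\ge K$, the outbreak $\cR$ from $D$ in a layer of density $s$ in $\BB(x,3\ell)$ satisfies
\[
\PP\bigl(\|\cR\cap\BB(y,\ell/50)\|\ge K/\eps^2\bigr)\ge1-\eps .
\]

\begin{lemma}\label{lem:step}
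Suppose that a layer of density $s$ percolates. Let $s'>s$ and $0<\eps<1$. There is $K$ such that $(K,\ell)$ is an $(s',\eps)$-step for an unbounded set of $\ell$.
\end{lemma}

\begin{proof}
Let $\delta=\min\{1,(s'-s)/3\}$. We use three independent layers, of densities $\delta$, $s+\delta$ and $\delta$. Cover $\BB_{64}\setminus\BB_1$ by $C_0$ balls of radius $1/200$ centred in it. Take $m$ from Lemma~\ref{lem:scale}, with its $\eps$ equal to $(\eps/4)^{C_0}/2$, and use seeds of error $\eps/4$ with $\bar s=s'$. Individuals more than $2(m+\sqrt d)$ apart are seeds independently. So we can fix $K$ such that every $D$ with $\|D\|\ge K$ contains a seed for the first layer with probability at least $1-\eps/4$.

Let $\Lambda$ be large, and take a large $k$ from Lemma~\ref{lem:scale}. By the FKG inequality, there is $y_0$ with $\ell:=|y_0|\in[r_k,64r_k]$ such that
\[
\PP_{s+\delta}\bigl(H_{\cC_k}(\BB(y_0,r_k/200))\ge\Lambda/C_0\bigr)\ge1-\eps/4 .
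\]
By rotation invariance this holds for every $y_0$ of length $\ell$.

Given $x$, $y$ and $D$, choose a seed in $D$ using the first layer, at $x'$ say. Apply the last display to the second layer, with the origin moved to $x'$ and $y_0=y-x$. Except with probability $3\eps/4$ in all, the outbreak from $D$ exerts pressure at least $\Lambda/C_0$ on $\BB(x'+y_0,r_k/200)$. For large $k$ the cells meeting this ball lie in $\BB(y,\ell/50)$. By Lemma~\ref{lem:local}(a), the number of them reached in the third layer dominates a sum of independent indicators with mean at least $c\delta^2\Lambda/C_0$. If $\Lambda$ is large enough, it is at least $K/\eps^2$ with probability at least $1-\eps/4$. All the vertices used lie in $\BB(x,3\ell)$.
\end{proof}

\subsection{From one step to the whole population}
Fix $K$ and $\ell$, and let $\cN=(\ell/(100d))\mathbb{Z}^d$. For a set $\cR$ of individuals, call $x\in\cN$ \emph{full} if $\|\cR\cap\BB(x,\ell/100)\|\ge K$. Call a site $i\in\mathbb{Z}^d$ \emph{occupied} if some full point lies within $\ell/10$ of $\ell i$.

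\begin{lemma}\label{lem:contour}
Let $0<s<t_0$ and $\eps_1>0$. There is $\eps>0$, depending only on $d,\eta,s,t_0$ and $\eps_1$, with the following property. Let $(K,\ell)$ be an $(s,\eps)$-step, $W$ a bounded region, and $\GG\subset\mathbb{Z}^d$ a cube of sites with $\BB(\ell i,5\ell)\subset W$ for all $i\in\GG$. Then the outbreak from any finite set of regular individuals, in a layer of density $t_0$ in $W$, satisfies
\[
\PP(i\mbox{ is occupied and }j\mbox{ is not})\le\eps_1\qquad(i,j\in\GG).
\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $d$. Put $C_1=(6d+1)^d$ and assume that $\eps\le1/C_1$. For $x\in\cN$ and $|y-x|=\ell$, call $(x,y)$ \emph{blocked} if $x$ is full and $\|\cR\cap\BB(y,\ell/50)\|<C_1K$. The ball $\BB(y,\ell/50)$ is covered by the balls $\BB(x',\ell/100)$ with $x'\in\cN$ and $|x'-y|\le3\ell/100$, of which there are at most $C_1$. So if $x$ is full and $(x,y)$ is not blocked, then one of these $x'$ is full.

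\emph{Many blocked pairs are unlikely.} Fix $k\ge1$ pairs $(x,y)$ whose balls $\BB(x,3\ell)$ are disjoint and lie in $W$. Flag cells independently of each other and of the population, leaving each unflagged with probability $2^{-1/(C_1K)}$. Let $T$ be the set of possible regular individuals that lie both in a flagged cell and in one of the $k$ balls $\BB(y,\ell/50)$.

Let $D$ be any value of $\cR$ for which all $k$ pairs are blocked. Averaging over the flags, $\PP(D\cap T=\varnothing)\ge2^{-k}$. The step property, applied independently in the $k$ balls $\BB(x,3\ell)$, gives
\[
\EE[q_s(D,T)]\le\bigl(\eps+2^{-1/(C_1\eps^2)}\bigr)^k\le(2\eps)^k .
\]
By Markov's inequality, the event $\{D\cap T=\varnothing,\ q_s(D,T)\le(8\eps)^k\}$ has probability at least $2^{-k}-4^{-k}\ge4^{-k}$. Applying Lemma~\ref{lem:glue}(b) for each value of $T$, we obtain
\begin{equation}\label{eq:blocked}
\PP(\mbox{all $k$ pairs are blocked})\le4^k\cdot2(8\eps)^{\beta k}\le(64\eps^\beta)^k .
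\end{equation}

\emph{A boundary edge forces a blocked pair.} Call an oriented nearest-neighbour edge $(i',j')$ of $\GG$ \emph{bad} if $i'$ is occupied and $j'$ is not. For such an edge, take a full $x$ within $\ell/10$ of $\ell i'$. Since $d\ge2$, we can choose by a fixed rule a point $y$ at distance $\ell$ from both $x$ and $\ell j'$. If $(x,y)$ is not blocked, there is a full $x'$ within $3\ell/100$ of $y$. Let $y'$ be the point at distance $\ell$ from $x'$ in the direction of $\ell j'$, so that $|y'-\ell j'|\le3\ell/100$. Then $(x',y')$ is blocked, for otherwise $j'$ would be occupied.

Thus a bad edge forces one of a fixed list of at most $C$ pairs to be blocked. The balls of radius $3\ell$ belonging to these pairs lie in $\BB(\ell i',5\ell)$. Any set $\Gamma$ of oriented edges contains at least $|\Gamma|/C$ edges for which the balls $\BB(\ell i',5\ell)$ are disjoint. So, for small $\eps$, \eqref{eq:blocked} gives
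\begin{equation}\label{eq:bad}
\PP(\mbox{all edges of $\Gamma$ are bad})\le(C\eps^\beta)^{|\Gamma|/C}.
\end{equation}

\emph{Counting contours.} Suppose that $i$ is occupied and $j$ is not. Let $U$ be the component of $i$ among the occupied sites of $\GG$, and $U'$ the component of $j$ in $\GG\setminus U$. The edges from $U$ to $U'$ are bad, and form a minimal cutset $\Gamma$ between $i$ and $j$. Lemma~1 of \cite{Tim} states that, if a family of cycles generates the cycle space of a graph, then for any division of a minimal cutset into two nonempty parts some cycle of the family meets both. Unit squares generate the cycle space of $\GG$. So $\Gamma$ is connected when edges on a common unit square are regarded as neighbours.

If $|\Gamma|=k$, then $\Gamma$ lies in a sub-box of $\GG$ with at most $k+1$ sites along each side. If the sides of $\GG$ have more than $k+1$ sites, the complement of the sub-box in $\GG$ is connected, because $d\ge2$, and so the sub-box contains $i$ or $j$. In every case $\Gamma$ is within sup-distance $k$ of $i$ or $j$. Hence there are at most $C^k$ choices for $\Gamma$. Summing \eqref{eq:bad} over them and over $k\geq1$ gives at most $\eps_1$ if $\eps$ is small.
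\end{proof}

We now return to the full population, including its irregular vertices. Let $Q_n^L=\{x:\BB(x,L)\subset Q_n\}$.

\begin{lemma}\label{lem:everywhere}
Suppose that $\rho(s_0)>0$, let $t_1>s_0$, and let $\eta$ be sufficiently small. For each $\eps>0$ there are $K_1$ and $L\ge\sqrt d$ such that, for all $t\ge t_1$, all $n$, and all $x\in Q_n$ and $y\in Q_n^L$, the outbreak $\cR$ in $Q_n$ at density $t$ from an individual at $x$ with random marks satisfies
\[
\PP\bigl(\|\cR\cap Q_n^L\|\ge K_1,\ \|\cR\cap\BB(y,L)\|=0\bigr)\le\eps .
\]
\end{lemma}

\begin{proof}
Choose $s_0<s<s'<t_0<s''<t_1$ with $s''-t_0\le1$. By Lemma~\ref{lem:regular}(a), a layer of density $s$ percolates. Let $T$ be the set of possible regular individuals in $\BB(y,L)$. The bound in Lemma~\ref{lem:glue}(a) decreases with $t$. It therefore suffices to show that, for any $\eps'>0$, we can choose $K_1$ and $L$ so that $q_{s''}(D,T)\le\eps'$ whenever $\|D\cap Q_n^L\|\ge K_1$.

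By Lemma~\ref{lem:step}, choose $(K,\ell)$ so that Lemma~\ref{lem:contour} applies with densities $s'<t_0$ and $\eps_1=\eps'/2$, and so that every ball of radius $\ell/100$ contains $K$ cells. Put $L=10d\ell$, and let $\GG$ consist of all $i$ with $\BB(\ell i,5\ell)\subset Q_n$. For each point of $Q_n^L$, the nearest point of $\ell\mathbb{Z}^d$ belongs to $\ell\GG$.

First use a layer of density $s''-t_0$. By Lemma~\ref{lem:local}(b), a regular individual in $Q_n^L$ has probability bounded away from zero of starting a chain that stays within distance $L$ and makes the nearest site occupied. These events are independent for individuals more than $2L$ apart. So, if $K_1$ is large, $D$ starts such a chain with probability at least $1-\eps'/2$. Take the individuals of this chain as the source in an independent layer of density $t_0$. By Lemma~\ref{lem:contour}, the site nearest to $y/\ell$ is occupied with probability at least $1-\eps'/2$, and then $T$ is reached.
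\end{proof}

Note that the conclusion of Lemma~\ref{lem:everywhere} remains true if $L$ is increased.

\subsection{Proof of Theorem \ref{thm:threshold}}
We begin with two estimates, each of which also holds with the directions exchanged. By the Mecke formula and the Cauchy--Schwarz inequality, for every $k$,
\[
\EE\Bigl[\sum_{u\notin V_n^f}|\cR_n(u)|\Bigr]\le tn\bigl\{k+\EE[(N_n+1)^2]^{1/2}\,\PP(k<|\cR(o)|<\infty)^{1/2}\bigr\},
\]
where the sum is over individuals in $Q_n$. Hence, at every density,
\begin{equation}\label{eq:small}
\EE\Bigl[\sum_{u\notin V_n^f}|\cR_n(u)|\Bigr]=o(n^2).
\end{equation}

Next let $t>t_c^f:=\inf\{s:\rho(s)>0\}$, fix $\eps>0$, and take $K_1$ and $L$ from Lemma~\ref{lem:everywhere}. The \emph{test points} are the points of $5L\mathbb{Z}^d\cap Q_n^{2L}$. Their number is of order $n$. Call $u$ \emph{forward spread} if $\cR_n(u)$ has a regular element in $\BB(y,L)$ for more than two thirds of the test points $y$.

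Consider an individual $u$ added at distance at least $n^{1/(2d)}$ from the boundary of $Q_n$. By Lemma~\ref{lem:regular}(b), the probability that $|\cR(u)|=\infty$ but $\|\cR_n(u)\cap Q_n^L\|<K_1$ tends to zero, uniformly in its location. Lemma~\ref{lem:everywhere}, Markov's inequality and the Mecke formula now give
\begin{equation}\label{eq:spread}
\EE\bigl|\{u\in V_n^f:u\mbox{ is not forward spread}\}\bigr|\le(3\eps+o(1))\,tn .
\end{equation}

\emph{The thresholds agree.} Take $\eps<\rho(t)/3$. A forward spread individual infects a number of individuals of order $n$. So, by \eqref{eq:spread}, the mean of $\sum_u|\cR_n(u)|=\sum_v|\cS_n(v)|$ is at least $cn^2$ for large $n$. The backward form of \eqref{eq:small} then forces $\rho^b(t)>0$. Thus the backward threshold is at most $t_c^f$. Exchanging directions shows that the two are equal. Call their common value $t_c$.

\emph{Continuity.} Fix $t_1>t_c$. In Lemma~\ref{lem:everywhere} take $x=0$, and let $n$ and $|y|$ tend to infinity. By Fatou's lemma, $\PP(\|\cR(o)\|\ge K_1,\ |\cR(o)|<\infty)\le\eps$. With Lemma~\ref{lem:regular}(b), this gives
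\[
\PP(\|\cR(o)\|\ge K_1)-\eps\le\rho(t)\le\PP(\|\cR(o)\|\ge K_1)\qquad(t\ge t_1).
\]
The event $\{\|\cR(o)\|\ge K_1\}$ is increasing and is witnessed by finitely many vertices, so its probability is left-continuous in $t$. As $\eps$ is arbitrary, $\rho$ is left-continuous on $(t_1,\infty)$. If $\cR(o)$ is finite, then as the density increases, vertices adjacent to its individuals or to their cliques arrive at a finite rate. So $\rho$ is also right-continuous. The same arguments apply to $\rho^b$.

\emph{Bounds on $t_c$.} In each cell select the lexicographically first regular individual, if there is one. Join two cells with a common face if their selected individuals exist and contact each other in cliques lying in those two cells. This is a finite-range dependent bond percolation on $\mathbb{Z}^d$, whose marginals tend to $1$ as $t\to\infty$. By \cite{LSS}, such a process dominates independent percolation with a parameter tending to $1$. Hence $t_c<\infty$.

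If the second moments are finite, the expected number of self-avoiding paths of $2k$ memberships from $o$ is at most $C\{t^2\alpha\EE[A^2]\EE[B^2](\int J(|x|)\,\mathrm{d}x)^2\}^k$. This tends to zero as $k\to\infty$ when $t$ is small, so $t_c>0$. \qed

\subsection{Proof of Theorem \ref{thm:pairs}}
By \eqref{eq:small} and its backward form, pairs outside $V_n^f\times V_n^b$ contribute $o(n^2)$ to the mean of the sum. This settles the case $t<t_c$. For $t>t_c$, we must show that few pairs in $V_n^f\times V_n^b$ have $v\notin\cR_n(u)$.

Fix $\eps>0$. By continuity, choose $t'\in(t_c,t)$, with $t-t'\le1$, such that $t\rho(t)-t'\rho(t')$ and $t\rho^b(t)-t'\rho^b(t')$ are less than $\eps t$. Write the population as one of density $t'$ together with an independent remainder. Apply \eqref{eq:spread} at density $t'$ in both directions, with common values of $\eta$ and $L$. Then the expected number of elements of $V_n^f$ that are not forward spread individuals of the population of density $t'$ is at most $(4\eps+o(1))tn$. The same holds for $V_n^b$ in the backward direction. Each of these exceptional individuals accounts for at most $N_n$ pairs.

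Condition on the population of density $t'$, and let $u$ be forward spread and $v$ backward spread in it. For at least a third of the test points $y$, the ball $\BB(y,L)$ contains regular individuals $w\in\cR_n(u)$ and $w'\in\cS_n(v)$. The regular part of the remainder is a layer of density $t-t'$. By Lemma~\ref{lem:local}(b), it contains a forward chain in $\BB(y,2L)$ from $w$ to the cell of $w'$ with probability bounded away from zero. The last individual of the chain then contacts $w'$ in the last clique with probability at least $c$. These trials are independent for different $y$. So the conditional probability that $v\notin\cR_n(u)$ at density $t$ tends to zero, uniformly in $u$ and $v$.

Since $N_n/n\to t$ in probability and $\eps$ is arbitrary, Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:trunc}}
The truncated critical densities decrease with $r$ and are at least $t_c$. Let $t_c<s<s'<t$, and take $\eps$ from Lemma~\ref{lem:contour} for the densities $s'<t$ and $\eps_1=1/2$. Lemmas~\ref{lem:regular}(a) and~\ref{lem:step} give an $(s',\eps)$-step $(K,\ell)$ such that $\BB_{\ell/100}$ contains $K$ cells. The definition of a step involves no distance greater than $6\ell$. So $(K,\ell)$ is also a step for the kernel $J\ind_{[0,6\ell]}$.

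Apply Lemma~\ref{lem:contour} to this kernel, with a finite source that occupies the site $0$. In a layer of density $t$, the outbreak occupies any given site with probability at least $1/2$. It is therefore infinite with probability at least $1/2$. By local finiteness it then contains an infinite path of distinct individuals, a tail of which avoids the source. So the truncated critical density is at most $t$. \qed

\subsection{Proof of Theorem \ref{thm:spread}}
Fix a direction. Define a random tree of vertices as follows. An individual of weight $a$ has a Poisson$(t\alpha\EE[B]a)$ number of new cliques, and a clique of weight $b$ has a Poisson$(t\EE[A]b)$ number of new members. New vertices have independent size-biased weights, and independent displacements with density $J(|x|)$. Infectious periods and contacts are as before. The \emph{children} of an individual are those it reaches within its new cliques. The outbreak on this tree is the branching process of \cite{BST} for the chosen direction. Let $\rho_\infty$ be its survival probability.

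Let $R_*$ be the mean number of children of an individual with size-biased weight and an independent infectious period. By Section~3.3 and Theorem~4.2 of \cite{BST}, $R_*$ is the same in both directions, and $\rho_\infty>0$ if and only if $R_*>1$.

\emph{Coupling.} Explore the memberships of the spatial model, to a fixed depth, from a fixed number of individuals. The new neighbours of a vertex $v$ are Poisson with intensity $tg(v,z)\prod_{v'}\{1-g(v',z)\}\mu(\mathrm{d}z)$, where $v'$ runs over the vertices explored earlier. For weights $a$ and $b$ we have $g\le abJ(0)\lambda^{-d}$. After locations are divided by $\lambda$, dominated convergence shows that this intensity differs from that in the tree by $o(1)$ in total variation. The probability of an extra membership between discovered vertices also tends to zero, as does the probability that a new vertex shares a cell with an earlier one. So, to any fixed depth, the model agrees with independent trees with probability tending to $1$, uniformly in the locations of the source. In particular $\limsup_\lambda\rho_\lambda\le\rho_\infty$, and we may assume that $R_*>1$.

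\emph{A step.} By monotone convergence, choose $\eta$ and $s<t$ such that the tree for a layer of density $s$ has parameter $R_*^\circ>1$. Start this tree from an individual whose marks both equal $\eta$. The mean size of generation $k\ge1$ is a positive multiple of $(R_*^\circ)^{k-1}$. In the forward direction this is because being reached is independent of one's own marks. In the backward direction, being reached is independent of one's own weight, and one's children do not depend on one's own infectious period.

The locations in each generation have a rotation invariant mean measure with no atom at the origin. So we can choose $k$ and $0<r'<r''$ such that, for any unit vector $e$, the following individuals of generation $k$ have mean number greater than one: those reached using only vertices in $\BB_{r''}$ whose location $z$ satisfies $|z|\ge r'$ and $z\cdot e\ge\sqrt3|z|/2$.

Repeat this construction from each such individual, lowering its marks to $\eta$ and pointing $e$ at a fixed target $y$. This gives a supercritical Galton--Watson process, with survival probability $p_0>0$ say. If a parent is at distance $\Delta\ge r''$ from $y$, each of its offspring is at squared distance at most $\Delta^2-\sqrt3\Delta|z|+|z|^2\le\Delta^2-r'^2/2$. If $\Delta<r''$, its offspring lie in $\BB(y,2r'')$. So, after a number of generations bounded in terms of the initial distance, the whole process stays in $\BB(y,2r'')$. On survival its generation sizes tend to infinity.

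Given $\eps$, choose $K$ with $(1-p_0)^K\le\eps/2$, and run this process from $K$ individuals of the source. By the coupling, for each $\ell_0\ge100r''$ the pair $(K,\lambda\ell_0)$ is an $(s,\eps)$-step for all large $\lambda$.

\emph{Conclusion.} Fix $t_0\in(s,t)$ and $\eps_2>0$. The bounds in Lemmas~\ref{lem:glue} and~\ref{lem:contour} do not depend on the kernel. Choose $\eps_1$ so that the bound in Lemma~\ref{lem:glue}(a), with $t_0$ and $\eps_1$ in place of $s$ and $\eps$, is at most $\eps_2$. Take $\eps$ from Lemma~\ref{lem:contour}, and $K$ and $\ell=\lambda\ell_0$ as above. Let $T$ be the set of possible regular individuals in $\BB(\ell j,\ell)$, and let $W$ be a large cube. If $D$ occupies the site $0$, then $q_{t_0}(D,T)\le\eps_1$ by Lemma~\ref{lem:contour}. Apply Lemma~\ref{lem:glue}(a), and let $W$ increase to $\mathbb{R}^d$ and $|j|\to\infty$. The outbreak $\cR$ from $o$ then satisfies
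\[
\rho_\lambda\ge\PP(\|\cR\cap\BB_{\ell/100}\|\ge K)-\eps_2 .
\]
In the tree, an individual with children passes directly to at least one of them. The marks of such directly reached children, listed as they are found, are independent and identically distributed, and are regular with positive probability. So the outbreak on the tree has infinitely many regular individuals almost surely on survival. If $\ell_0$ is large, the coupling shows that the last probability is at least $\rho_\infty-\eps_2$ for all large $\lambda$. Hence $\liminf_\lambda\rho_\lambda\ge\rho_\infty-2\eps_2$, and $\eps_2$ is arbitrary. \qed

\section{Extension}\label{sec:ext}
The main question left open is whether $\rho(t_c)=\rho^b(t_c)=0$ when $t_c>0$. If so, then by \eqref{eq:small} Theorems~\ref{thm:pairs} and~\ref{thm:final} hold at $t_c$ as well. Lemma~\ref{lem:glue} cannot decide this, since it needs $s<t$. For undirected percolation with independent edges, the inequality of \cite{KN}, which needs no sprinkling, has recently been proved; see \cite{Jor} and the references there. We have no such inequality for epidemics on overlapping cliques.

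We have not treated anisotropic kernels, since rotation invariance is used in Lemma~\ref{lem:step}. Nor have we treated the variant in which individuals who share several cliques make contact at total rate one, since the convention of Remark~\ref{rem:rates} is used in Section~\ref{sec:explore}. We expect the theorems to hold in both settings.

\appendix
\section{Proof of Lemma \ref{lem:scale}}
Choose $m$ so that, in a layer of density $s$ on $\mathbb{R}^d$, the outbreak from all individuals in $\BB_m$ is finite with probability less than $\eps^2$. Suppose, for a contradiction, that there are $\Lambda\ge1$ and $k_0$ with
\begin{equation}\label{eq:contra}
\PP_{s+\delta}(Y_k\ge\Lambda)<1-2\eps\qquad(k\ge k_0).
\end{equation}
Let $X_k$ be the total weight of the vertices of $\cC_k$. It increases with $k$ and with the density. Put
\[
a_l=r_l^dJ(r_l),\qquad\sigma_l=\sum_{i\ge l}a_i .
\]
Since $J$ is nonincreasing and integrable, $\sigma_l\to0$ and $\int_{|x|>r_l}J(|x|)\,\mathrm{d}x\le C\sigma_l$.

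\emph{Each scale offers few jumps.} Let $Z_l$ be the union of the cells contained in $\{r_l/2\le|x|\le3r_l/4\}$. If $l\ge k+2$, every point of $Z_l$ is within $r_l$ of every vertex of $\cC_k$. Vertices of one kind carry at least half of the weight $X_k$. A regular vertex of the other kind in $Z_l$ is then adjacent to $\cC_k$ with probability at least $1-\exp\{-\eta X_kJ(r_l)/2\}$. So there is $c_0\le1$ such that, for large $k$,
\begin{equation}\label{eq:zone}
H_{\cC_k}(Z_l)\ge c_0\min\{r_l^d,X_ka_l\}\qquad(l\ge k+2).
\end{equation}
Put $\Lambda'=\Lambda/c_0$. Increase $k_0$ so that \eqref{eq:zone} holds for $k\ge k_0$ and $r_{k_0}\ge\max\{\Lambda',m+\sqrt d\}$. Since $Y_{l-2}\ge H_{\cC_{l-2}}(Z_l)$, \eqref{eq:contra} shows that, for $\tau\le s+\delta$ and $k\ge k_0$,
\begin{equation}\label{eq:few}
\PP_\tau(X_k\ge N)\ge1-2\eps\quad\mbox{implies}\quad Na_l\le\Lambda'\mbox{ for all }l\ge k+2 .
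\end{equation}

\emph{Together the scales offer many jumps.} Work at density $s$. Given the configuration in $\BB_{r_k}$, the probability that no vertex outside it is adjacent to $\cC_k$ is $\exp\{-sH_{\cC_k}(\BB_{r_k}^c)\}$. In that case the unrestricted outbreak is finite. By L\'evy's zero--one law, $H_{\cC_k}(\BB_{r_k}^c)\to\infty$ almost surely on the event that this outbreak is infinite. Since the weights have finite means,
\[
H_{\cC_k}(\BB_{r_k}^c)\le Y_k+CX_k\sigma_{k+2}.
\]
Hence, for any $\Lambda_1$, we have $\PP_s(Y_k<\Lambda,\ X_k\sigma_{k+2}<\Lambda_1)\le\eps^2$ for large $k$. Both events are decreasing, and $\PP_s(Y_k<\Lambda)>2\eps$ by \eqref{eq:contra}. So the FKG inequality gives
\begin{equation}\label{eq:many}
\PP_s(X_k\sigma_{k+2}\ge\Lambda_1)\ge1-\eps\qquad\mbox{for all large }k .
\end{equation}

\emph{Jumps produce independent copies.} Use seeds of error $\eps$ with $\bar s=s+\delta$, and let $h$ be as in Section~\ref{sec:step}. Put $\tau_j=s+\delta(1-2^{-j})$ and $\delta_j=\delta2^{-j-2}$, so that $\tau_{j+1}=\tau_j+2\delta_j$. Suppose that $k\ge k_0$ and $\PP_{\tau_j}(X_k\ge N)\ge1-2\eps$. Take a main layer of density $\tau_j$ and two extra layers of density $\delta_j$. Condition on the main layer in $\BB_{r_k}$, and assume that $X_k\ge N$. Say that the scale $l\ge k+2$ \emph{succeeds} if all of the following occur.
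\begin{enumerate}
\item[(1)] The outbreak extends, as in Lemma~\ref{lem:local}(a), to an individual of the first extra layer in $Z_l$. Let $x_l$ be the location of the first such individual.
\item[(2)] This individual is a seed for the second extra layer.
\item[(3)] The seed reaches all individuals of the main layer in $\BB(x_l,m)$. Their outbreak in the main layer in $\BB(x_l,r_k)$ has an active set of weight at least $N$.
\end{enumerate}
Apart from $\cC_k$, these events use only vertices in $\{r_{l-1}<|x|<r_l\}$. So different scales succeed independently, and they give disjoint active sets in (3).

By \eqref{eq:few}, $Na_l\le\Lambda'\le r_l^d$. By \eqref{eq:zone} and Lemma~\ref{lem:local}(a), event (1) has probability at least $1-\exp(-c\delta_j^2Na_l)\ge c\delta_j^2Na_l/(2\Lambda')$. Event (2) has conditional probability at least $(c\delta_j/h)^{2h}$. The main layer in $\BB(x_l,r_k)$ is unexamined, so (3) has conditional probability at least $1-3\eps\ge1/2$. Therefore scale $l$ succeeds with probability at least $p_jNa_l$, where
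\[
p_j=p\,2^{-(2h+2)j}
\]
and $p>0$ does not depend on $j$, $k$, $l$ or $N$. Chernoff's bound now shows that, whenever $p_jN\sum_{l=k+2}^{k'}a_l\ge b$,
\begin{equation}\label{eq:grow}
\PP_{\tau_{j+1}}(X_{k'}\ge bN/2)\ge\PP_{\tau_j}(X_k\ge N)-\mathrm{e}^{-b/8}.
\end{equation}

\emph{Iteration.} Let $b_j=2^jb_0$, where $b_0\ge4$ is so large that $\sum_{j\ge0}\mathrm{e}^{-b_j/8}\le\eps$. Put
\[
G_j=\prod_{i<j}\frac{b_i}{2}\ge2^{j(j+1)/2},\qquad\theta_j=\frac{b_j/p_j+2\Lambda'}{G_j},\qquad\Theta=\sum_{j\ge0}\theta_j .
\]
Then $\Theta<\infty$, because $b_j/p_j$ grows only exponentially. By \eqref{eq:many} with $\Lambda_1=2\Theta$, there are $k(0)\ge k_0$ and $0<N<\infty$ with $N\sigma_{k(0)+2}=2\Theta$ and $\PP_s(X_{k(0)}\ge N)\ge1-\eps$. We construct $k(0)<k(1)<\cdots$ such that
\begin{equation}\label{eq:induct}
\PP_{\tau_j}(X_{k(j)}\ge G_jN)\ge1-\eps-\sum_{i<j}\mathrm{e}^{-b_i/8},\qquad N\sigma_{k(j)+2}\ge2\Theta-\sum_{i<j}\theta_i .
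\end{equation}
These hold for $j=0$. If they hold for $j$, then $p_jG_jN\sigma_{k(j)+2}\ge p_jG_j\theta_j>b_j$. So there is a least $k'\ge k(j)+2$ with
\[
p_jG_jN\sum_{l=k(j)+2}^{k'}a_l\ge b_j .
\]
Set $k(j+1)=k'$. The first inequality of \eqref{eq:induct} for $j+1$ follows from \eqref{eq:grow}. By \eqref{eq:few}, both $Na_{k'}$ and $Na_{k'+1}$ are at most $\Lambda'/G_j$. With the minimality of $k'$, this gives $N\sum_{l=k(j)+2}^{k'+1}a_l\le\theta_j$, and the second inequality follows.

Thus $\sigma_{k(j)+2}\ge\Theta/N>0$ for all $j$. This contradicts $\sigma_l\to0$, and proves the lemma. \qed

\end{document}
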